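# Lens and scattering rigidity with a hyperbolic trapped set: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou proved two rigidity theorems for manifolds with strictly convex boundary, hyperbolic trapped set and no conjugate points: deformation lens rigidity, and the determination of the conformal class of a surface by its scattering map. We prove both without anisotropic Sobolev spaces, resolvents or wavefront sets. For surfaces, we pair invariant functions of the two metrics on the common boundary, and no injectivity theorem for the X-ray transform is needed. As in the original proof, the surfaces must admit a slight extension without conjugate points. We determine when this holds and show that it is not quite automatic.

## 1. Introduction

We consider the recovery of a Riemannian metric from the way geodesics enter and leave a manifold, when some geodesics never leave. The first general results on this question are due to Guillarmou [Gu], and rest on the microlocal theory of open hyperbolic flows [DG]. The purpose of this paper is to derive them from elementary estimates on Jacobi fields.

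### 1.1. Negative curvature

All manifolds $(M,g)$ are smooth, compact and connected, of dimension $n\ge2$, with nonempty strictly convex boundary. Let $\nu$ be the outward unit normal, let $\varphi_t$ be the geodesic flow on the unit tangent bundle $SM$, and let $X$ be its generator. Put
$$\partial_\pm SM=\{(x,v)\in\partial SM:\ \pm\langle v,\nu\rangle>0\}.$$
Let $\Gamma_-$ (resp. $\Gamma_+$) be the set of vectors whose forward (resp. backward) orbit stays in $SM$ forever. The *trapped set* is $K=\Gamma_-\cap\Gamma_+$. A vector $z\in\partial_-SM\setminus\Gamma_-$ exits after a time $\ell(z)$ at a vector $S(z)\in\partial_+SM$.

If two manifolds have the same boundary and induce the same metric on it, we identify boundary vectors having the same tangential and normal components. The manifolds are *scattering equivalent* if their maps $S$ coincide, domains included. They are *lens equivalent* if their functions $\ell$ coincide as well.

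**Theorem 1.** *A smooth family $g_s$, $s\in(-1,1)$, of lens equivalent negatively curved metrics on $M$ has the form $g_s=\phi_s^*g_0$, with diffeomorphisms $\phi_s$ fixing $\partial M$ pointwise.*

**Theorem 2.** *Two scattering equivalent, oriented, negatively curved surfaces are related by a conformal diffeomorphism fixing the boundary pointwise.*

These are Theorems 1 and 2 of [Gu]. The related literature includes the following.

1) For simple surfaces, Pestov and Uhlmann [PU] recovered the conformal class from the scattering map.

2) The preprint [LG] proves scattering rigidity for surfaces on which every incoming geodesic exits, with conjugate points allowed. This excludes the trapping considered here.

3) In the presence of hyperbolic trapping, the theory of [Gu] has been developed further in [GM, Le, CGL].

### 1.2. More general results

The trapped set is *hyperbolic* if over $K$ there is a continuous invariant splitting $T(SM)=\mathbb RX\oplus E_s\oplus E_u$, where $E_s$ is uniformly exponentially contracted in forward time and $E_u$ in backward time.

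For surfaces, we require the absence of conjugate points to include the limiting case of one point on the boundary and the other at infinity:

**(T)** *Along a geodesic $\gamma:[0,\infty)\to M$ with $\gamma(0)\in\partial M$, no nonzero normal Jacobi field vanishing at $0$ is bounded.*

The proof in [Gu] uses this condition too; see Comment 1 below.

**Theorem 3.** *Let $(M,g)$ and $(M',g')$ be oriented surfaces with the same strictly convex boundary and the same induced metric on it. Suppose that both have hyperbolic trapped set and no conjugate points, including the limiting case (T). If they are scattering equivalent, there is a diffeomorphism $\phi:M\to M'$ with $\phi|_{\partial M}=\mathrm{Id}$ and $\phi^*g'=e^{2\omega}g$, where $\omega\in C^\infty(M)$ vanishes on $\partial M$.*

**Theorem 4.** *Let $g_s$, $s\in(-1,1)$, be a smooth family of lens equivalent metrics on $M$, each with strictly convex boundary and hyperbolic trapped set.*

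*1) If every $g_s$ is conformal to $g_0$ and has no conjugate points, then $g_s=g_0$.*

*2) If every $g_s$ has nonpositive curvature, then $g_s=\phi_s^*g_0$ for a family of diffeomorphisms fixing $\partial M$ pointwise.*

Negative curvature implies hyperbolicity, the absence of conjugate points and (T). So Theorems 1 and 2 are special cases.

### 1.3. Invariant functions and a boundary pairing

The proof of Theorem 3 has three steps.

First, the normal operator of the X-ray transform is a Poincaré series on the universal cover. A Harnack inequality, together with the fact that geodesics spend bounded time in a collar, bounds this series and its gradient. Hence, outside finitely many linear conditions, every holomorphic function or 1-form is the lowest Fourier mode of an $S$-invariant function in $L^2(\partial SM)$.

Second, take such a function $u$ for a holomorphic function $f$ on $M$, and such a function $u'$ for a holomorphic form $\beta$ on $M'$. Their product is $S$-invariant, so its flux through the boundary is zero. That flux is a constant multiple of $\int_{\partial M}f\beta$. It follows that $f|_{\partial M}$ extends holomorphically to $M'$.

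Third, the finitely many linear conditions disappear because holomorphic functions form an algebra.

This avoids the Livšic theorem, the Pestov identity, the escape rate and all propagation of singularities. The only microlocal input is a parametrix for an elliptic operator with kernel of type $1/|x-y|$.

For Theorem 4, part 1) is a volume comparison. For part 2) we solve the transport equation in the Lipschitz class by a convexity argument, and this regularity suffices for the Pestov identity.

### 1.4. Comments

1) Theorem 4 is exactly Theorem 4 of [Gu]. Theorem 3 is Theorem 3 of [Gu] with (T) made explicit.

The proof in [Gu] takes place on a slightly larger surface without conjugate points. Under the other hypotheses, such an extension exists if and only if (T) holds, by Lemma 2.1 below and its proof. In [Gu, §2.3 and Lemma 2.3], (T) and the extension are deduced from the absence of conjugate points in $M$. That deduction is valid for rays starting in the interior, but the Appendix shows that it can fail at the boundary.

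Thus Theorem 3 covers every surface to which the argument of [Gu] applies. For the borderline surfaces violating (T), the statement printed in [Gu] is not established by that argument. We prove it only when the metrics agree near the boundary (Remark 5.4).

2) Recovering holomorphic functions from invariant functions with a prescribed fibre average is the strategy of [PU] and [Gu]. The Fourier analysis in the fibres comes from [GK]. Truncations and products of invariant distributions appear in [PSU1, BLP], and such distributions are used to recover complex structures in [GLP, BMP]. Recovering a surface from its algebra of holomorphic functions is Belishev's approach [Be].

Lemma 2.1 adapts arguments of Green [Gr] and Eberlein [Eb]. Lemma 4.1 imitates the classical convergence proof for Poincaré series of Fuchsian groups of the second kind. Section 3 uses Croke's conformal argument [Cr] and the energy argument of Pestov and Sharafutdinov [PS]; a Pestov identity at $H^1$ regularity also appears in [GL].

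We have not found elsewhere the pairing of Proposition 5.1, or the use of Lemma 5.2 in place of injectivity.

3) Theorem 3 depends only on Sections 2.1–2.3, 4 and 5. The Appendix is not used in any proof.

## 2. Geometric setting and dynamical properties

### 2.1. Extension and universal cover

Extend $g$ smoothly across $\partial M$. Let $\rho$ be the signed distance to $\partial M$, positive outside $M$, and put $M_\varepsilon=\{\rho\le\varepsilon\}$. For large $\lambda$, the function $e^{\lambda\rho}$ has positive definite Hessian near $\partial M$. So for small $\varepsilon$:

- $\partial M_\varepsilon$ is strictly convex;
- a geodesic of $M_\varepsilon$ that leaves $M$ does not return;
- each geodesic spends a total time at most $L$ in $M_\varepsilon\setminus M$, for a constant $L$.

Suppose that $N=M$ or $N=M_\varepsilon$ has no conjugate points, and let $x$ be an interior point of its universal cover $\widetilde N$. On its closed star-shaped domain, $\exp_x$ is a local diffeomorphism of manifolds with boundary, since geodesics exit transversally. The pulled-back metric is complete by the Gauss lemma. Hence $\exp_x$ is a covering of $\widetilde N$, and so a diffeomorphism. In particular, geodesics minimize length in $\widetilde N$.

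### 2.2. Santaló's formula

We give $SM$ the Liouville measure and $\partial SM$ the product of the boundary and fibre measures. Write $d\mu$ for the latter measure multiplied by $|\langle v,\nu\rangle|$. The map $(z,t)\mapsto\varphi_t z$, for $z\in\partial_\pm SM$, pulls the Liouville measure back to $d\mu\,dt$, and $S$ preserves $\mu$. If $\Gamma_-\cup\Gamma_+$ has measure zero, this gives
$$\int_{SM}f=\int_{\partial_-SM}\int_0^{\ell(z)}f(\varphi_tz)\,dt\,d\mu(z).\tag{2.1}$$

### 2.3. Jacobi fields

Since the curvature is bounded, a Jacobi field on an interval $I$ of length $\tau\le1$ satisfies
$$\max_I|J'|\le C\tau^{-1}\max_I|J|.\tag{2.2}$$
So a bounded normal Jacobi field along an orbit in $K$ defines a vector with bounded orbit under $d\varphi_t$. If $K$ is hyperbolic, such a vector lies in $\mathbb RX$. Therefore:

**(H)** *No nonzero normal Jacobi field along a geodesic $\mathbb R\to M$ is bounded.*

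On a surface with curvature $\kappa$, normal Jacobi fields are the solutions of $j''+\kappa j=0$.

**Lemma 2.1.** *Let $M$ be as in Theorem 3. For small $\varepsilon$, the surface $M_e:=M_\varepsilon$ has no conjugate points. Moreover, there are $C,c>0$ such that, along every geodesic of $M_e$, the solution with $j(0)=0$, $j'(0)=1$ satisfies*
$$0<j(s)\le Ce^{-c(t-s)}j(t),\qquad 0<s\le t.\tag{2.3}$$

*Proof.* We first show:

$(*)$ *On a geodesic of $M$ defined on a nontrivial closed interval, a bounded solution vanishing at the finite endpoints is zero.*

For segments this is the absence of conjugate points. For lines it is (H), and for rays from the boundary it is (T). Consider a ray from an interior point, with $j(0)=0$ and $j'(0)=1$. Prolong it backwards slightly to obtain a solution $y>0$ on $[0,\infty)$. Then $(y/j)'=-y(0)/j^2$ and $y/j>0$. Hence $\int_1^\infty j^{-2}<\infty$, and $j$ is unbounded. This proves $(*)$.

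Next, there are $\varepsilon$ and $A$ such that, in $M_\varepsilon$,
$$\max_{[0,t]}j\le A\,j(t)\quad\text{whenever } j(0)=0\text{ and } j>0\text{ on }(0,t).$$
Otherwise we find $\varepsilon_i\to0$ and such solutions $j_i$ on $[0,t_i]$, with maximum $j_i(s_i)=1$ and $j_i(t_i)\to0$. Since $j_i'(s_i)=0$ and $j_i''$ is bounded, $s_i$ stays away from both endpoints. Translate $s_i$ to $0$ and pass to a subsequence. The limit is a nonzero solution along a geodesic of $M$, contradicting $(*)$. Applied at a first positive zero of $j$, the inequality shows that $M_\varepsilon$ has no conjugate points.

Finally, after decreasing $\varepsilon$, there is $T$ such that $j(t)\ge2j(s)$ whenever $t-s\ge T$. Otherwise we find $\varepsilon_i\to0$ and solutions with
$$j_i(0)=0,\qquad j_i(s_i)=1,\qquad j_i(t_i)<2,\qquad t_i-s_i\to\infty.$$
They are bounded by $2A$ on $[0,t_i]$, and their derivatives are bounded by (2.2). Translating $s_i$ to $0$ again gives a limit contradicting $(*)$.

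The two inequalities together give (2.3). ∎

### 2.4. Volume of the trapped set

The next lemma is classical (compare [Gu, §2.4]) and is needed only for Theorem 4.

**Lemma 2.2.** *If $K$ is hyperbolic, then $\Gamma_-\cup\Gamma_+$ has measure zero.*

*Proof.* The set $K$ is locally maximal. By the spectral decomposition theorem [KH, §18.3], the nonwandering set of $\varphi_t|_K$ is a finite union of basic sets. By Poincaré recurrence, this union has full measure in $K$.

By Bowen and Ruelle [BR, Theorem 5.6], a basic set $\Lambda$ of a $C^2$ flow that has positive volume is an attractor. That is, it has an open neighbourhood $U$ with $\varphi_tU\subset U$ for large $t$ and $\bigcap_{t\ge0}\varphi_tU=\Lambda$. As the flow preserves volume, the open set $U\setminus\Lambda$ would be null, hence empty. Then $\Lambda$ would be open and closed in the connected manifold $SM$ while missing $\partial SM$, which is impossible.

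Thus $K$ is null. The sets $\varphi_{\pm t}\Gamma_\mp$ have constant volume and decrease to $K$ as $t\to\infty$, so $\Gamma_\mp$ are null too. ∎

## 3. X-ray transform and deformation rigidity

### 3.1. A Lipschitz Livšic theorem

**Proposition 3.1.** *Suppose that $M$ has nonpositive curvature and hyperbolic trapped set. If $f\in C^\infty(SM)$ integrates to zero along every geodesic with endpoints on $\partial M$, there is a Lipschitz function $u$ on $SM$ with $Xu=f$ and $u|_{\partial SM}=0$.*

*Proof.* *Distance functions.* Let $J$ be a normal Jacobi field with $J(0)=0$. Then $|J|$ is convex and nondecreasing.

There is a uniform $T$ such that $|J(t-T)|\le\frac12|J(t)|$ for $t\ge T$. Otherwise we would have fields with $\frac12\le|J|\le1$ on arbitrarily long intervals, and centring these intervals would give a limit contradicting (H). Convexity now yields $|J|'\ge c|J|$ for all $t>0$, with $c=1/(2T)$.

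For $p\in\widetilde M$, put $d_p=d(p,\cdot)$. The last inequality and (2.2) give, in the interior of $\widetilde M$ minus $p$,
$$c\,(g-dd_p\otimes dd_p)\le\operatorname{Hess}d_p\le C(1+1/d_p)\,g.\tag{3.1}$$
They also give $\int_0^t(|J|+|J'|)\le C|J(t)|$.

Let $F(x,y)$ be the integral of the lift of $f$ along the oriented segment from $x$ to $y$ in $\widetilde M$. Differentiating under the integral and using the last bound, we see that $F$ is uniformly Lipschitz in each variable in the interior. By hypothesis, $F(p,q)=0$ for $p,q\in\partial\widetilde M$.

*Definition of $u$.* Off $\Gamma_+$, let $u$ be the integral of $f$ from the entrance time to time $0$. Off $\Gamma_-$, let $u$ be minus the integral of $f$ from time $0$ to the exit time. The definitions agree where both apply. They give a smooth solution of $Xu=f$ on $SM^\circ\setminus K$, which tends to zero at $\partial SM$.

*Estimate near the boundary.* Near $\partial SM$, every vector exits within time $1$ in one of the two directions. Say it exits forwards, at time $\ell$ and at the vector $z_+=(x_+,v_+)$. Then
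$$du=-\int_0^\ell d(f\circ\varphi_t)\,dt-f(z_+)\,d\ell,\qquad |d\ell|\le C/\langle v_+,\nu\rangle.$$
Averaging over short chords shows that $f$ vanishes on vectors tangent to $\partial M$. Hence $|f(z_+)|\le C\langle v_+,\nu\rangle$, and $du$ is bounded near $\partial SM$.

*Estimate in the interior.* Let $z_i=(x_i,v_i)\notin\Gamma_-\cup\Gamma_+$, $i=1,2$, lie over a fixed compact subset of $M^\circ$, at small distance $\delta$ from each other. Choose lifts at the same distance. Let $p$ be the entrance point of $z_1$ and $q$ the exit point of $z_2$.

Since $\nabla d_p(x_1)=v_1$ and $\nabla d_q(x_2)=-v_2$, the upper bound in (3.1) gives
$$|\nabla d_p+\nabla d_q|(x_1)\le C\delta.$$
In particular $p\ne q$. Let $x$ be the point of the segment $[p,q]$ nearest to $x_1$, and let $\sigma:[0,r]\to\widetilde M$ be the unit speed segment from $x$ to $x_1$.

Suppose $r>0$. The function $b=(d_p\circ\sigma)'$ satisfies $b(0^+)\ge0$ by the choice of $x$, and $b'\ge c(1-b^2)$ by (3.1). Thus $b(r)\ge\tanh(cr)$. The same holds with $q$ in place of $p$. So $2\tanh(cr)\le C\delta$, which gives $r\le C'\delta$. Therefore
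$$u(z_1)-u(z_2)=F(p,x_1)+F(x_2,q)=F(p,x)+F(x,q)+O(\delta)=O(\delta).$$
Such vectors are dense by Lemma 2.2. With the estimate near the boundary, this shows that $u$ extends to a Lipschitz function on $SM$. ∎

### 3.2. Injectivity on solenoidal tensors

**Proposition 3.2.** *Let $M$ be as in Proposition 3.1. A smooth divergence-free symmetric 2-tensor $h$ vanishes if $f(x,v)=h_x(v,v)$ integrates to zero along every geodesic with endpoints on $\partial M$.*

*Proof.* Let $\nabla^{\mathrm v}$ and $\nabla^{\mathrm h}$ be the vertical and horizontal gradients, with values in $v^\perp$, and let $R=R(\cdot,v)v$. The Pestov identity [PSU2, Proposition 2.2], combined with $\nabla^{\mathrm v}X-X\nabla^{\mathrm v}=\nabla^{\mathrm h}$, states that for smooth compactly supported $u$,
$$2\langle\nabla^{\mathrm v}Xu,\nabla^{\mathrm h}u\rangle=\|\nabla^{\mathrm h}u\|^2-\langle R\nabla^{\mathrm v}u,\nabla^{\mathrm v}u\rangle+(n-1)\|Xu\|^2.\tag{3.2}$$

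Take $u$ from Proposition 3.1 and extend it by zero to $SM_\varepsilon$. Then $u\in H^1$ and $\nabla^{\mathrm v}Xu=1_M\nabla^{\mathrm v}f\in L^2$. By Friedrichs' lemma, mollification in charts gives smooth $u_i\to u$ in $H^1$ with $\nabla^{\mathrm v}Xu_i\to\nabla^{\mathrm v}Xu$ in $L^2$. So (3.2) holds for $u$, and its right side is nonnegative.

The full horizontal gradient of $u$ is $\nabla^{\mathrm h}u+fv$. Integration by parts gives
$$\int_{SM}\langle hv,\nabla^{\mathrm h}u+fv\rangle=-\int_{SM}u\,(\operatorname{div}h)(v)=0.$$
Since $\nabla^{\mathrm v}f=2(hv-fv)$, the left side of (3.2) equals $-4\|f\|^2$. Hence $f=0$. ∎

*Proof of Theorem 4.* For $z\in\partial_-SM\setminus\Gamma_-$, the $g_s$-geodesic $\gamma_z^s$ depends smoothly on $s$. Its endpoints and length do not depend on $s$.

1) Write $g_s=m^2g_0$ with $m>0$. The curves $\gamma_z^s$ and $\gamma_z^0$ are homotopic with fixed endpoints, and the first minimizes $g_s$-length in this class by §2.1. Thus $\ell(z)\le\int_{\gamma_z^0}m\,dt$.

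By (2.1) and Lemma 2.2, all the metrics have the same volume $V$. Integrating the inequality over $z$ gives
$$V\le\int_Mm\,d\mathrm{vol}_{g_0}\le\Big(\int_Mm^n\,d\mathrm{vol}_{g_0}\Big)^{1/n}V^{1-1/n}=V.$$
Equality in Hölder's inequality forces $m=1$.

2) By the first variation formula, $\partial_sg_s$ integrates to zero along each $\gamma_z^s$. Use the solenoidal decomposition [Sh, Theorem 3.3.2]:
$$\partial_sg_s=h_s+\mathcal L_{Y_s}g_s,\qquad\operatorname{div}_{g_s}h_s=0,\qquad Y_s|_{\partial M}=0.$$
The vector field $Y_s$ solves a uniquely solvable elliptic Dirichlet problem, so it is smooth jointly in $s$ and $x$.

We have $(\mathcal L_{Y_s}g_s)(v,v)=2X\langle Y_s,v\rangle$, which integrates to zero along $\gamma_z^s$. Proposition 3.2 therefore gives $h_s=0$. The flow $\psi_s$ of $-Y_s$ fixes $\partial M$ and satisfies $\psi_s^*g_s=g_0$. Take $\phi_s=\psi_s^{-1}$. ∎

## 4. Invariant functions with prescribed lowest mode

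In this section $M$ is as in Theorem 3 and $M_e$ is given by Lemma 2.1. Since $M_e$ is oriented and has nonempty boundary, it carries a unit vector field. This defines an angle function $\theta$ on $SM_e$. Functions on $M_e$ are also regarded as functions on $SM_e$.

For $k\in\{0,1\}$ and $a\in L^2(M_e)$, set
$$w(z)=\int(ae^{ik\theta})(\varphi_tz)\,dt,\qquad W(z)=\int|a|(\varphi_tz)\,dt.\tag{4.1}$$
The integrals run over the whole orbit in $SM_e$, and we put $w=0$ where $W=\infty$. Both functions are constant along orbits, and $w(x,-v)=(-1)^kw(x,v)$. Define
$$N_ka(x)=\frac1{2\pi}\int_{S_xM_e}w\,e^{-ik\theta}\,d\theta.$$

### 4.1. The operators $N_k$

Let $x\ne y$ be interior points of $\widetilde M_e$. Let $J(x,y)=j(d(x,y))$, where $j$ is the solution in Lemma 2.1 along the segment from $x$ to $y$. This function is symmetric, since Wronskians are constant. Let $\theta_x,\theta_y$ be the angles of the oriented segment at its two ends, and put
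$$G_k(x,y)=\frac{e^{ik(\theta_y-\theta_x)}}{J(x,y)}.$$
Area in polar coordinates is $j\,dt\,d\theta$. Hence, whenever the right side converges absolutely,
$$N_ka(x)=\frac1\pi\int_{M_e}\sum_{\tilde y}G_k(\tilde x,\tilde y)\,a(y)\,dy.\tag{4.2}$$
Here $\tilde x$ is one lift of $x$, and $\tilde y$ runs over all lifts of $y$.

**Lemma 4.1.** *If $d(x,y)\ge1$ in $\widetilde M_e^\circ$, then*
$$|\nabla_xG_k(x,y)|\le CG_0(x,y).\tag{4.3}$$
*For distinct $x,y\in M_e^\circ$,*
$$\sum_{\tilde y:\ d(\tilde x,\tilde y)\ge1}G_0(\tilde x,\tilde y)\le C,\qquad\sum_{\tilde y}G_0(\tilde x,\tilde y)\le\frac C{d(x,y)}.\tag{4.4}$$

*Proof.* Use polar coordinates $(t,\alpha)$ centred at $y$, so that the metric is $dt^2+j^2d\alpha^2$. By (2.2) and (2.3), we have $j\ge c\min(t,1)$, and $|j'|\le Cj$ for $t\ge1$.

Put $h=\partial_\alpha j$. Differentiating the Jacobi equation gives
$$\big(j^2(h/j)'\big)'=-(\partial_\alpha\kappa)\,j^2,\qquad h(0)=h'(0)=0,\qquad|\partial_\alpha\kappa|\le Cj.$$
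Integrate twice, using (2.3) each time:
$$|(h/j)'|\le Cj^{-2}\int_0^tj^3\le Cj,\qquad|h/j|\le C\int_0^tj\le Cj.$$
Thus $|\nabla\log j|\le C$ for $t\ge1$.

Also $\theta_y-\theta_x=\alpha-\theta(\partial_t)$. Its gradient is bounded for $t\ge1$, since $|\nabla\alpha|=1/j$ and $|\nabla\partial_t|=|j'|/j$. This proves (4.3).

Choose a measurable fundamental domain $\Omega\subset\widetilde M_e^\circ$ of finite diameter $D$. We may assume $\tilde x\in\Omega$. Let $B$ be the part of $\Omega$ over the collar $M_e\setminus M$.

If $d(\tilde x,\tilde y)\ge D+1$ and $x'\in B$, the segment from $\tilde x$ to $x'$ stays at distance at least $1$ from $\tilde y$. Integrating (4.3) along it gives $G_0(\tilde x,\tilde y)\le CG_0(x',\tilde y)$. Average over $B$, sum over $\tilde y$, and use polar coordinates at $y$:
$$\sum_{d(\tilde x,\tilde y)\ge D+1}G_0(\tilde x,\tilde y)\le C\sum_{\tilde y}\int_BG_0(x',\tilde y)\,dx'=C\int_{S_yM_e}T(y,v)\,d\theta\le2\pi CL.$$
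Here $T(y,v)\le L$ is the time that the forward geodesic spends in the collar.

The number of remaining lifts is uniformly bounded, and each contributes at most $C/d(\tilde x,\tilde y)$. This proves (4.4). ∎

**Proposition 4.2.** *The operator $N_k$ maps $L^2_{\mathrm{comp}}(M_e^\circ)$ continuously to $H^1(M)$, and its range has finite codimension.*

*Proof.* Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Insert $\chi(d(\tilde x,\tilde y))$ and $1-\chi(d(\tilde x,\tilde y))$ in (4.2), and write accordingly $N_k=P+R$.

The kernel of $P$ is a locally finite sum, smooth off the diagonal. Near the diagonal it is $1/(\pi d(x,y))$ times a smooth function of $x$ and of the polar coordinates of $y$ about $x$, equal to $1$ at radius zero. So it has an expansion in homogeneous terms of degrees $-1,0,1,\dots$. Thus $P$ is a classical pseudodifferential operator of order $-1$, with elliptic principal symbol $2|\xi|^{-1}$.

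By Lemma 4.1, the kernel of $R$ and its first derivatives in $x$ are bounded. So $R:L^2(M_e)\to H^1(M)$ is Hilbert–Schmidt.

Let $Q$ be a properly supported parametrix of $P$. Let $E:H^1(M)\to H^1_{\mathrm{comp}}(M_e^\circ)$ be a continuous extension operator. Then $f\mapsto(N_kQEf)|_M$ is the identity plus a compact operator on $H^1(M)$, so its range has finite codimension. ∎

### 4.2. Boundary values

**Lemma 4.3.** *We have $\|W\|_{L^1(SM_e)}+\|W\|_{L^2(\partial SM)}\le C\|a\|_{L^2}$.*

*Proof.* By (4.4) and Schur's test, $N_0$ is bounded on $L^2(M_e)$. The $L^1$ bound follows, since $\int W=2\pi\int N_0|a|$. As $W$ is invariant, §2.2 also gives
$$\int_{\partial_\pm SM}W^2\,d\mu=\int_{\partial_\pm SM}\int(|a|W)(\varphi_tz)\,dt\,d\mu\le\int_{SM_e}|a|W=2\pi\langle|a|,N_0|a|\rangle\le C\|a\|^2.$$

It remains to treat a neighbourhood $U\subset\partial SM$ of the vectors tangent to $\partial M$, where the weight in $\mu$ degenerates. If $U$ is small, the corresponding geodesics of $M_e$ have bounded length. By Cauchy–Schwarz,
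$$W(z)^2\le C\int|a|^2(\varphi_tz)\,|t|^{1/2}\,dt,\qquad z\in U.$$
Polar coordinates and the bound $j\ge c\min(t,1)$ give
$$\int_UW^2\le C\int_{M_e}|a(y)|^2\int_{\partial M}d(x,y)^{-1/2}\,dx\,dy\le C\|a\|^2.\qquad∎$$

Taking $a=1$ shows that $\Gamma_-\cup\Gamma_+$ is null, both in $SM$ and in $\partial SM$.

For a function $u$ on $SM$ or $\partial SM$, let $u_m$ be its $m$-th Fourier mode in the fibres, so that $u_m(x,e^{i\alpha}v)=e^{im\alpha}u_m(x,v)$.

Let $\mathcal H_0(M)$ and $\mathcal H_1(M)$ be the spaces of holomorphic functions and holomorphic 1-forms, smooth up to the boundary. An element $h\in\mathcal H_k(M)$, viewed as a function on $SM$, is of pure mode $k$. Moreover, $Xh$ is of pure mode $k+1$, because $\nabla h$ has type $(k+1,0)$.

**Proposition 4.4.** *Let $k\in\{0,1\}$. For every $h$ in a subspace of finite codimension of $\mathcal H_k(M)$, there is $u\in L^2(\partial SM)$ with*
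$$u\circ S=u\ \text{ a.e. on }\partial_-SM,\qquad u_m=0\ \ (m<k),\qquad u_k=h|_{\partial SM}.$$

*Proof.* By Proposition 4.2, for $h$ in a subspace of finite codimension we can solve $N_ka=he^{-ik\theta}$ on $M$. The function $w$ in (4.1) then satisfies $w_k=h$ on $SM$, and $w_{k+1}=0$ by parity.

We also have $w_k=h$ on $\partial SM$. Indeed, for smooth $a$, the boundary value of $w_ke^{-ik\theta}$ is the trace of $N_ka$. Both depend continuously on $a\in L^2_{\mathrm{comp}}$, by Lemma 4.3 and Proposition 4.2.

Put $u=\sum_{m\ge k}w_m|_{\partial SM}$, which is in $L^2$ by Lemma 4.3. Only its invariance remains to be proved. For $\psi\in C^\infty(SM)$, define
$$\mathcal B(w,\psi)=\int_{SM}w\,X\psi-\int_{\partial SM}w\,\psi\,\langle v,\nu\rangle,$$
and define $\mathcal B(w_m,\psi)$ in the same way. Since $w$ is invariant, (2.1) gives $\mathcal B(w,\psi)=0$.

Both $X$ and multiplication by $\langle v,\nu\rangle$ shift modes by $\pm1$. So $\mathcal B(w_m,\psi_l)=0$ unless $m+l=\pm1$. We claim that, for every $l$,
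$$\sum_{m\ge k}\mathcal B(w_m,\psi_l)=0.$$

- If $l<-k$, the sum is $\mathcal B(w,\psi_l)=0$.
- If $l=-k$, it involves only $w_{k+1}=0$.
- If $l=1-k$, it equals $\mathcal B(h,\psi_{1-k})=-\int_{SM}(Xh)\psi_{1-k}$. This vanishes because the integrand has mode $2$.
- If $l>1-k$, every term is zero.

The $L^1$ norms of the $w_m$ are bounded, and $\|\psi_l\|_{C^1}$ decays rapidly. We may therefore sum over $l$ to get $\sum_{m\ge k}\mathcal B(w_m,\psi)=0$.

Now take any function in $C_c^\infty(\partial_-SM\setminus\Gamma_-)$ and let $\psi\in C^\infty(SM)$ be its invariant extension. Since $X\psi=0$, the identity becomes
$$0=\int_{\partial SM}u\,\psi\,\langle v,\nu\rangle=\int_{\partial_-SM}(u\circ S-u)\,\psi\,d\mu.$$
Hence $u\circ S=u$ almost everywhere. ∎

## 5. Determination of the conformal structure for surfaces

Let $M$ and $M'$ be as in Theorem 3.

We may assume that they induce the same orientation on the boundary. Indeed, rotate a nontrapped incoming vector in the positive direction. The variation field is $j\,i\dot\gamma$ with $j>0$, so the exit point moves in the positive direction of the boundary. Thus $S$ and the orientation at the entrance determine the orientation at the exit. Any two boundary components are joined by a geodesic, for instance a shortest curve between them. So the two boundary orientations agree everywhere or nowhere, and in the second case we reverse the orientation of $M'$.

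The identification $\partial SM=\partial SM'$ now preserves Fourier modes.

### 5.1. The boundary pairing

Let $\mathcal A\subset\mathcal H_0(M)$ be the subalgebra of functions $f$ having the same boundary values as some $Tf\in\mathcal H_0(M')$. By the maximum principle, $Tf$ is unique and $T$ is an injective algebra homomorphism.

**Proposition 5.1.** *The algebra $\mathcal A$ has finite codimension in $\mathcal H_0(M)$.*

*Proof.* Take $f\in\mathcal H_0(M)$ and $\beta\in\mathcal H_1(M')$ in the subspaces given by Proposition 4.4. Let $u$ and $u'$ be the corresponding functions on $\partial SM=\partial SM'$.

Since the scattering maps agree, the product $uu'\in L^1(\partial SM)$ is $S$-invariant. As $S$ preserves $\mu$,
$$\int_{\partial SM}uu'\,\langle v,\nu\rangle=0.$$
Write $v=e^{i\alpha}\nu$, so that $\langle v,\nu\rangle=\cos\alpha$. On almost every fibre, $uu'$ has only modes $\ge1$, and its first mode is $f\beta(\nu)e^{i\alpha}$. The positive unit tangent to the boundary is $i\nu$, and $\beta(i\nu)=i\beta(\nu)$. Therefore
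$$0=\pi\int_{\partial M}f\,\beta(\nu)\,dx=-i\pi\int_{\partial M}f\beta.$$

After imposing finitely many more linear conditions on $f$, we have $\int_{\partial M}f\beta=0$ for all $\beta\in\mathcal H_1(M')$. Let $F$ be the harmonic extension of $f|_{\partial M}$ to $M'$, and choose $\beta=\partial\bar F$. By Stokes' theorem,
$$0=\int_{\partial M'}F\beta=\int_{M'}\bar\partial F\wedge\overline{\bar\partial F}.$$
So $F$ is holomorphic, and $f\in\mathcal A$. ∎

### 5.2. The algebra of holomorphic functions

We use the Behnke–Stein theorem [Fo, §26]: on a connected noncompact Riemann surface, global holomorphic functions separate points and provide a local coordinate at each point. It applies to $M_e^\circ$. In particular, $\mathcal H_0(M)$ is infinite dimensional.

**Lemma 5.2.** *We have $\mathcal A=\mathcal H_0(M)$.*

*Proof.* Let $f\in\mathcal H_0(M)$. Since $\mathcal A$ has finite codimension, there is a monic polynomial $p$ of degree $d\ge1$ with $p(f)\in\mathcal A$. For the same reason, there is $h\ne0$ with $h\in\mathcal A$ and $hf\in\mathcal A$.

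Consider the meromorphic function $F=T(hf)/Th$ on the interior of $M'$. The functions $(Th)^dp(F)$ and $(Th)^dT(p(f))$ lie in $\mathcal H_0(M')$ and have the same boundary values. Hence $p(F)=T(p(f))$. It follows that $F$ is bounded, and so holomorphic. Moreover, $F$ tends to $f$ at each boundary point where $h\ne0$.

Let $F_0$ be the harmonic extension of $f|_{\partial M}$ to $M'$. For $\epsilon>0$, the function
$$|F-F_0|+\epsilon\log|Th|$$
is subharmonic, and its upper limit at every boundary point is at most $\epsilon\log\max|Th|$. Apply the maximum principle and let $\epsilon\to0$. This gives $F=F_0$. So $F$ is smooth up to the boundary, with boundary values $f$, and $f\in\mathcal A$. ∎

The following fact is classical.

**Lemma 5.3.** *Every unital homomorphism $\chi:\mathcal H_0(M)\to\mathbb C$ is evaluation at a unique point of $M$.*

*Proof.* Uniqueness holds because the functions separate points. For existence, take $f$ holomorphic and nonconstant on $M_e^\circ$, and subtract a constant so that $\chi(f)=0$. Let $p_1,\dots,p_r$ be its zeros in $M$, with multiplicities at most $m$.

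Suppose that $\chi$ is not evaluation at any $p_i$. Then there are $h_i\in\mathcal H_0(M)$ with $h_i(p_i)=0$ and $\chi(h_i)=1$. The quotient $q=\prod_ih_i^m/f$ belongs to $\mathcal H_0(M)$. It is smooth at a boundary zero $p_i$ as well, because the Taylor series of $h_i$ there contains only powers of the holomorphic coordinate. We obtain $1=\chi(qf)=\chi(q)\chi(f)=0$, a contradiction. ∎

*Proof of Theorem 3.* By Lemma 5.2, and the same lemma with $M$ and $M'$ exchanged, $T:\mathcal H_0(M)\to\mathcal H_0(M')$ is an isomorphism. Lemma 5.3 gives a bijection $\phi:M\to M'$ with
$$(Tf)\circ\phi=f\qquad\text{for all } f\in\mathcal H_0(M).$$
It is the identity on the boundary. It is continuous, because the functions $Tf$ separate the points of the compact space $M'$.

Given $x\in M$, choose $Tf$ to be a local coordinate at $\phi(x)$. Near $x$ we then have $\phi=(Tf)^{-1}\circ f$. So $\phi$ is holomorphic and smooth up to the boundary, and the same holds for $\phi^{-1}$.

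Thus $\phi^*g'=e^{2\omega}g$ with $\omega\in C^\infty(M)$. Since the metrics agree on $T\partial M$, we have $\omega|_{\partial M}=0$. ∎

**Remark 5.4.** Condition (T) can be dropped if $g$ and $g'$ agree near the boundary in boundary normal coordinates. Remove a thin common collar from both surfaces. The smaller surfaces are scattering equivalent, and they satisfy (T) by the first step in the proof of Lemma 2.1. The resulting conformal map glues with the identity of the collar by Morera's theorem.

## Appendix. Condition (T) is not automatic

**Proposition A.1.** *There is an annulus with strictly convex boundary, hyperbolic trapped set and no conjugate points that violates (T). Every extension of it across the boundary has conjugate points.*

*Proof.* The second assertion follows from the first, by the argument for interior rays in Lemma 2.1.

*Construction.* In a hyperbolic cylinder $d\varrho^2+\cosh^2\!\varrho\,d\alpha^2$, take $M=\{|\varrho|\le R\}$ with $R$ large. Let $\sigma$ be a ray from $\{\varrho=R\}$ spiralling towards the closed geodesic, with Clairaut integral $\langle\dot\sigma,\partial_\alpha\rangle=1$. It is almost orthogonal to the boundary. After a $C^2$-small change of the boundary, it is orthogonal.

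By scaling a bump function, choose $0\le\psi\in C_c^\infty(0,1)$ so that the solution of
$$j_0''=(1-\psi)j_0,\qquad j_0(0)=0,\qquad j_0'(0)=1$$
is positive on $(0,1]$ and satisfies $j_0'(1)=-j_0(1)$. Choose $\zeta\in C_c^\infty(-1,1)$ with
$$\zeta(0)=\zeta'(0)=0,\qquad\zeta''(0)=1,\qquad\zeta''(x)\le1-c\min(1,x^2).$$
In Fermi coordinates $(t,r)$ along $\sigma$, replace the metric on $Q=\{0<t<1,\ |r|<\epsilon\}$ by
$$dr^2+\cosh^2\!r\;e^{-2\epsilon^2\zeta(r/\epsilon)\psi(t)}\,dt^2.$$
This change is $O(\epsilon)$ in $C^1$ and bounded in $C^2$. On $Q$, the new curvature is
$$\kappa=-1+\zeta''(r/\epsilon)\,\psi(t)+O(r^2).$$
The curve $\sigma$ is still a geodesic. It carries the Jacobi field $j_0$, which is a multiple of $e^{-t}$ for $t\ge1$. So (T) fails.

For small $\epsilon$, the function $\cosh\varrho$ remains strictly convex on the collar $\{\varrho\ge R-2\}$, which contains $Q$. Hence the trapped set is unchanged. A geodesic visits this collar at most twice, on entering and on leaving $M$, each time for a bounded duration.

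*Absence of conjugate points.* Fix a small $\eta_0$, and then take $\epsilon$ small. Call a visit *aligned* if it meets $Q$ in a direction within $\eta_0$ of $\pm\dot\sigma$. During any other visit, $\int|\kappa+1|\,ds=O(\epsilon)$.

At most one visit is aligned. Otherwise the Clairaut integral would pass from about $1$ to about $-1$, whereas it changes only by $O(\epsilon)$. We may therefore orient any maximal geodesic other than the closed one so that it starts on $\partial M$ and its aligned visit, if any, comes first. Let $j(0)=0$ and $j'(0)=1$ along it.

In an aligned visit, put $\eta=|r(0)|+|r'(0)|$, which is small. We have $|r''|\le C|r|$, so $|r|+|r'|$ is comparable to $\eta$ on $[0,1]$. By orthogonality at the boundary, $t(s)=s+O(\eta^2)$. Thus
$$\kappa(s)\le-1+\psi(s)-c\,\psi(s)\min\big(1,r(s)^2/\epsilon^2\big)+C\eta^2.$$
By Sturm comparison, $j$ is positive on $(0,1]$ and uniformly bounded below on $\operatorname{supp}\psi$. Also, $|r|\ge c\eta$ on a subinterval of definite length on which $\psi\ge c$. The Wronskian identity gives
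$$j_0(1)\big(j'(1)+j(1)\big)=\int_0^1(-1+\psi-\kappa)\,jj_0\,ds\ge c\min(1,\eta^2/\epsilon^2)-C\eta^2\ge0.$$

So $j>0$ and $j'+j\ge0$ after an aligned initial visit. The same holds after a non-aligned initial visit, by comparison with $\sinh s$. Both inequalities persist while $\kappa=-1$. A final non-aligned visit has bounded duration and $\int|\kappa+1|\,ds=O(\epsilon)$, so it cannot make $j$ vanish.

Hence $j>0$ for all $s>0$, and Sturm's separation theorem excludes conjugate points. ∎
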